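\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{result}{Result}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\begin{document}
\numberwithin{equation}{section}

\title{Explicit solution and number of Raman solitons\\ for transient SRS in a finite medium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve transient stimulated Raman scattering with group velocity dispersion explicitly on a medium of any length $\ell$. For proportional pump and Stokes inputs with Lorentzian lineshape of width $\kappa$, the medium variable and the output fields are given by convergent multi-soliton series. For arbitrary input profiles we find the exact exponential rate at which the medium variable decreases, and prove that the output reaches its semi-infinite limit at this same rate, soliton birth times included. We then count the Raman solitons of the finite medium. For large pulse energy $T$ and seed amplitude ratio $e^{-\gamma}$, their number is $\frac2\pi\sqrt{T\min(\ell,\gamma/\kappa)}+O(T^{3/8})$. This law holds also at zero dispersion, where the number on the semi-line is infinite.
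\end{abstract}

\section{Introduction}

In stimulated Raman scattering (SRS) a pump wave amplifies a Stokes wave through an excitation $q(x,t)$ of the medium. For pulses short compared with the dephasing time, the three waves obey an integrable system \cite{chusco}. The experiment sets a boundary value problem: the pulses enter a medium at rest at $x=0$ and are measured at $x=\ell$.

Leon and Mikhailov \cite{lm} included the group velocity dispersion (GVD) through a spectral width $\kappa$ of the pulses, and solved the problem on the semi-line by the inverse scattering transform (IST); see also \cite{ls}. They found that poles of the reflection coefficient $\rho$ cross the real axis and create Raman solitons. They also remarked that they could not extract $q$ explicitly from $\rho$.

Boiti, Caputo, Leon and Pempinelli \cite{bclp} then observed numerically that the semi-infinite solution, solitons included, describes a finite medium very well. They attributed this to a decrease of $q$ close to $e^{-\kappa x}$. The finite length solution itself remained implicit, and no error estimate was given. They also left open the number and birth times of the solitons at zero GVD, where $q$ decreases too slowly for the usual IST on the semi-line.

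The other works on this problem concern mostly its linearization and its sharp-line limit. The zero GVD system was reduced to a Riemann--Hilbert problem on the finite interval in \cite{fm}. Exchanging $x$ and $t$ gives the Maxwell--Bloch equations, for which Riemann--Hilbert formulations with a broadened line are given in \cite{kot,fil}, well-posedness is studied in \cite{bpz}, and rigorous sharp-line asymptotics are obtained in \cite{limiller,km}. To our knowledge, none of these works contains an explicit solution of the broadened problem, its decay rate, or a soliton count for a finite medium.

The purpose of this paper is to supply these three things.

1 - For the inputs used in \cite{lm,bclp}, the fields $q$, $a$ and $b$ are given at every length by explicit convergent series (Result \ref{r1}).

2 - For arbitrary input profiles, $q$ and the finite length correction to the output both decrease at the exact rate $2\alpha$, where $\alpha$ is fixed by $\kappa$ and the complex zeros of $1+\rho\rho^*$ (Result \ref{r2}). For the inputs of \cite{bclp} we obtain the leading term of $q$, which changes form at a critical energy (Result \ref{r3}).

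3 - A long enough medium, with an explicit threshold, contains exactly the solitons of the semi-line (Result \ref{r4}). At fixed length and large energy their number follows a square root law that is valid also for $\kappa=0$ (Result \ref{r5}). This answers the question of \cite{bclp} for a finite medium, to leading order.

Several tools are borrowed. The Lax pair is that of \cite{lm}, and the matrices $M^\pm$ below are of the type used in \cite{kot}. Multi-soliton formulas were applied to finite intervals in \cite{sk}, and rational spectral data on the semi-line are known to give explicit potentials \cite{gks}. Our series have the form of Hirota's \cite{hirota}. The contour and the scalar factor of section \ref{sub:est} come from the method of Deift and Zhou \cite{dz}, although no local model problem will be needed.

Section 2 sets up the model. The explicit solution is derived in section 3, its decrease is studied in section 4, and the solitons are counted in section 5.

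\section{The model}

\subsection{Basic equations}

The pump $a(k,x,t)$, the Stokes wave $b(k,x,t)$ and the medium variable $q(x,t)$ obey, for $x,t\ge0$ and $g>0$,
\begin{equation}\label{srs}
\partial_xa=qbe^{2ikx},\quad \partial_xb=-\bar qae^{-2ikx},\quad
\partial_tq=-g\int dk\ a\bar b\,e^{-2ikx}.
\end{equation}
The medium starts at rest, $q(x,0)=0$. The inputs at $x=0$ are
\begin{equation}
A=A_0(t)w(k),\quad B=B_0(t)w(k),\quad |w|^2=L(k)=\frac1\pi\frac{\kappa}{k^2+\kappa^2},
\end{equation}
with $A_0$ and $B_0$ continuous. The zero GVD case $\kappa=0$ means that $L(k)dk$ is the Dirac measure at $0$.

We call the inputs {\em proportional} when $B_0=e^{-\gamma}A_0$ with $\gamma>0$. We then set
\begin{equation}
T=\frac g4(1+e^{-2\gamma})\int_0^t|A_0|^2,\quad
\delta=\frac{iT}{k+i\kappa},\quad \theta_n=\Big(n+\frac12\Big)\pi,\quad n\in{\mathbb Z}.
\end{equation}
Throughout, $f^*(k)=\overline{f(\bar k)}$, a single subscript on a matrix denotes a column, and $C$ is a positive constant that may change from line to line.

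Let $\Phi(k,x,t)$ solve
\begin{equation}
\Phi_x=U\Phi,\quad \Phi|_{x=0}=1,\quad U=-ik\sigma_3+Q,\quad
Q=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix}.
\end{equation}
It is entire in $k$, belongs to $SU(2)$ for real $k$, and obeys $\|\Phi\|\le e^{|\im k|x}$. We have $(a,b)^T=e^{ikx\sigma_3}\Phi\,(A,B)^T$. If $H(t)$ is the traceless part of $(A_0,B_0)^T(\bar A_0,\bar B_0)$, the last equation of \eqref{srs} reads
\begin{equation}\label{ode}
Q_t=-\frac g2\Big[\sigma_3,\int d\lambda\ L(\lambda){\cal H}(\lambda,x)\Big],\quad {\cal H}=\Phi H\Phi^{-1}.
\end{equation}
For real $k$, two potentials $q$ and $\tilde q$ give $\|\Phi-\tilde\Phi\|\le\int_0^x|q-\tilde q|$. So \eqref{ode} is a globally Lipschitz differential equation in $C[0,\ell]$, and it has a unique global solution. The solution for a medium of length $\ell$ is the restriction of the one on the semi-line.

\subsection{Boundary value problem}

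The inputs enter through the solution of
\begin{equation}
Y_t=\frac{ig}2zH(t)Y,\quad Y(z,0)=1.
\end{equation}
It is entire in $z$, with $\det Y=1$ and $Y(\bar z)^\dagger Y(z)=1$. We define
\begin{equation}\label{M}
Y^\pm(k)=Y\Big(\frac1{k\pm i\kappa}\Big),\quad M^\pm=\Phi\,Y^\pm e^{ikx\sigma_3}.
\end{equation}
These matrices are analytic for $k\ne\mp i\kappa$, and $M_1^-=(M_{22}^{+*},-M_{12}^{+*})^T$. As $k\to\infty$ in the closed half-plane $\pm\im k\ge0$,
\begin{equation}\label{Minf}
M^\pm=1+\frac{M^{(1)}}k+o\Big(\frac1k\Big),\quad q=2iM^{(1)}_{12}.
\end{equation}

To prove this, set for $\im k\neq0$
\[
V(k,x)=\frac g{2i}\int\frac{d\lambda}{\lambda-k}\,L(\lambda){\cal H}(\lambda,x).
\]
From ${\cal H}_x=[U(\lambda),{\cal H}]$ and \eqref{ode} we get $V_x=[U,V]+Q_t$, hence $\Phi_t=V\Phi-\Phi V(k,0)$. Since $V(k,0)=igH/[2(k\pm i\kappa)]$ for $\pm\im k>0$, it follows that $M^\pm_t=VM^\pm$, with $M^\pm=1$ at $t=0$. Now
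\[
kV=-\frac g{2i}\int d\lambda\ L{\cal H}+\frac g{2i}\int\frac{d\lambda}{\lambda-k}\,\lambda L{\cal H}.
\]
The last term is absent for $\kappa=0$. For $\kappa>0$ the function $\lambda L{\cal H}$ is in the Sobolev space $H^1({\mathbb R})$, because $\|\partial_\lambda{\cal H}\|\le2x\|H\|$. Its Cauchy integral is thus bounded, and tends to zero at infinity in each closed half-plane. Integration in $t$ gives \eqref{Minf}.

\section{Laser fields}

We assume $\kappa>0$ until section \ref{sub:weyl}. The time $t$ is fixed, and $Y_{ij}$ denotes the entries of $Y^+$.

\subsection{Reduction to a closed contour}

The matrix $G=(Y^-)^{-1}Y^+$ is analytic for $k\ne\pm i\kappa$. It equals $1+O(k^{-2})$ at infinity and is positive definite on the real axis. With $\rho=Y_{12}/Y_{22}$, we set
\begin{equation}
D=G_{22}=Y_{12}Y_{12}^*+Y_{22}Y_{22}^*=Y_{22}Y_{22}^*\,(1+\rho\rho^*).
\end{equation}
Let $\lambda_n\neq i\kappa$ be the zeros of $D$ in the upper half-plane. They form a bounded set that can accumulate only at $i\kappa$. We factorize $D=EE^*$ by
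\begin{equation}
E(k)=\exp\Big[\frac1{2i\pi}\int d\lambda\ \frac{\log D(\lambda)}{\lambda-k}\Big],\quad\im k>0.
\end{equation}
The formula $E=D/E^*$ continues $E$ to all $k\ne-i\kappa$. Its zeros are the $\bar\lambda_n$, and $E(\infty)=1$.

The basic object is the matrix
\begin{equation}
m=\Big(\frac{M_1^-}{E^*},\frac{M_2^+}{E}\Big)=\begin{pmatrix}f^*&h\\-h^*&f\end{pmatrix}.
\end{equation}
Its second column is analytic and bounded in the upper half-plane, and has norm $1$ on the real axis. By the maximum principle,
\begin{equation}\label{apriori}
|f|^2+|h|^2\le1\quad\text{for }\im k\ge0,\ x\ge0.
\end{equation}
Definition \eqref{M} gives, for real $k$,
\begin{equation}\label{W}
\begin{pmatrix}a\\b\end{pmatrix}=WS\begin{pmatrix}A\\B\end{pmatrix},\quad
W=e^{ikx\sigma_3}me^{-ikx\sigma_3},\quad
S=\begin{pmatrix}Y_{22}/E&-Y_{12}/E\\Y_{12}^*/E^*&Y_{22}^*/E^*\end{pmatrix},
\end{equation}
where $W$ and $S$ are in $SU(2)$. We shall see that $W\to1$ as $x\to\infty$. Thus $\rho$ is the reflection coefficient of \cite{lm}, and $(a_\infty,b_\infty)^T=S(A,B)^T$ is the semi-infinite output.

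The first column of $M^-=M^+e^{-ikx\sigma_3}G^{-1}e^{ikx\sigma_3}$ reads
\begin{equation}
m_1=EM_1^+-r\,e^{2ikx}m_2,\quad r=G_{21}E/E^*.
\end{equation}
With \eqref{Minf}, this shows that $m_1$ tends to $(1,0)^T$ at infinity in both half-planes. It also shows that $m_1+re^{2ikx}m_2$ is analytic in the upper one. Let $\Gamma$ be a counterclockwise loop in the upper half-plane around $i\kappa$ and all the $\lambda_n$. For $k$ outside $\Gamma$, Cauchy's formula and its limit $k\to\infty$ give
\begin{align}
m_1(k)&=\begin{pmatrix}1\\0\end{pmatrix}+\frac1{2i\pi}\oint_\Gamma\frac{d\lambda}{\lambda-k}\,r(\lambda)e^{2i\lambda x}m_2(\lambda),\label{loop}\\
\bar q&=-\frac1\pi\oint_\Gamma d\lambda\ r(\lambda)e^{2i\lambda x}f(\lambda).\label{qloop}
\end{align}
The poles of $\rho$ play no role in these formulas, which hold without change when a soliton is born.

\subsection{Explicit solution on a finite length}

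For proportional inputs we have
\begin{equation}\label{H0}
Y^+=e^{\delta H_0},\quad Y^-=e^{-\delta^*H_0},\quad
H_0=\frac1{\cosh\gamma}\begin{pmatrix}\sinh\gamma&1\\1&-\sinh\gamma\end{pmatrix},
\end{equation}
with $H_0^2=1$. This gives $\rho=\sinh\delta/\cosh(\delta-\gamma)$, as in \cite{lm}. The point is that $G=e^{\Delta H_0}$, where
\begin{equation}\label{Delta}
\Delta=\delta+\delta^*=\frac{2\kappa T}{k^2+\kappa^2},\quad\text{so that}\quad
D=\frac{\cosh(\Delta-\gamma)}{\cosh\gamma},\quad r=\frac{E^2\sinh\Delta}{\cosh(\Delta-\gamma)}.
\end{equation}
For $T>0$ the zeros of $D$ are therefore simple and explicit:
\begin{equation}\label{lambda}
\lambda_n=\sqrt{\frac{2\kappa T}{\gamma+i\theta_n}-\kappa^2},\quad\im\lambda_n>0,\quad\lambda_{-n-1}=-\bar\lambda_n.
\end{equation}
They satisfy $\re\lambda_n=O(1/n)$ and $\im\lambda_n=\kappa+O(1/n^2)$. The product formula for $\cosh$ then gives $E$, and \eqref{Delta} gives the residues $c_n$ of $r$:
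\begin{equation}\label{cn}
E(k)=\prod_{n\ge0}\frac{(k-\bar\lambda_n)(k+\lambda_n)}{(k+i\kappa)^2},\quad
c_n=-\frac{\kappa T\cosh\gamma\ E(\lambda_n)^2}{\lambda_n(\gamma+i\theta_n)^2}.
\end{equation}
Note that $c_{-n-1}=-\bar c_n$ and $\sum|c_n|<\infty$. With $\xi_n=c_ne^{2i\lambda_nx}$, we define
\begin{equation}\label{F}
{\cal F}_\pm(k,x)=\sum_{I}\ \prod_{n\in I}\Big(\frac{\pm i\xi_n}{2\lambda_n}\,\frac{k-\lambda_n}{k+\lambda_n}\Big)
\prod_{\substack{j,n\in I\\ j<n}}\Big(\frac{\lambda_j-\lambda_n}{\lambda_j+\lambda_n}\Big)^2 .
\end{equation}
The sum runs over all finite subsets $I$ of $\mathbb Z$, the empty set contributing $1$. We write ${\cal F}_\pm(x)$ for the value at $k=\infty$.

\begin{result}\label{r1}
For proportional inputs, $T>0$ and any $x\ge0$, the series \eqref{F} converge absolutely for $\im k\ge0$, and $|{\cal F}_\pm(x)|\ge1$. The solution of \eqref{srs} is
\begin{gather}
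q=-2\,\partial_x\arg{\cal F}_+(x),\qquad f\pm ih=\frac{{\cal F}_\pm(k,x)}{{\cal F}_\pm(x)},\label{sol1}\\
a=A\,\frac{e^{-\delta}}E\,f^*+B\,\frac{e^{\delta^*}}{E^*}\,h\,e^{2ikx},\qquad
b=B\,\frac{e^{\delta^*}}{E^*}\,f-A\,\frac{e^{-\delta}}E\,h^*e^{-2ikx}.\label{sol2}
\end{gather}
\end{result}

Formula \eqref{sol2} is just \eqref{W}, since $H_0(A,B)^T=(A,B)^T$. To prove \eqref{sol1}, we shrink $\Gamma$ to the loops $|\Delta-\gamma|=j\pi$ around $i\kappa$, with $j\to\infty$ an integer. Their lengths tend to zero, and $r=E^2[\sinh\gamma+\cosh\gamma\tanh(\Delta-\gamma)]$ is uniformly bounded on them. Hence only the residues remain in \eqref{loop} and \eqref{qloop}.

Since $H$ is real and $L$ is even, uniqueness for \eqref{ode} shows that $q$ is real. Then $f^*(k)=f(-k)$ and $h^*(k)=h(-k)$, and we obtain
\begin{equation}\label{res}
f(k)=1+\sum_n\frac{\xi_nh(\lambda_n)}{k+\lambda_n},\quad
h(k)=-\sum_n\frac{\xi_nf(\lambda_n)}{k+\lambda_n},\quad
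q=-2i\sum_n\xi_nf(\lambda_n).
\end{equation}
The combinations $p_\pm=f\pm ih$ decouple:
\begin{equation}\label{p}
p_\pm(k)=1\mp i\sum_n\frac{\xi_np_\pm(\lambda_n)}{k+\lambda_n}.
\end{equation}
By \eqref{apriori} the sequence $\sqrt{\xi_n}\,p_\pm(\lambda_n)$ is square summable. It is mapped to $\sqrt{\xi_n}$ by $1\pm iK$, where
\[
K_{jn}=\frac{\sqrt{\xi_j}\sqrt{\xi_n}}{\lambda_j+\lambda_n}
=-i\int_0^\infty dy\ \sqrt{\xi_j}e^{i\lambda_jy}\,\sqrt{\xi_n}e^{i\lambda_ny}.
\]
So $K$ is a product of two Hilbert--Schmidt operators. Its nonzero eigenvalues are those of the product in reverse order, which acts on $L^2(0,\infty)$ with kernel $-i\sum\xi_ne^{i\lambda_n(y+y')}$. This kernel is real and symmetric, so the eigenvalues are real. The determinants $\det(1\pm iK)$ are therefore complex conjugate and of modulus at least $1$.

Solving \eqref{p} and using the formula for a rank one perturbation of a determinant, we find
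\[
p_\pm(k)=\frac{\det(1\pm iK')}{\det(1\pm iK)},\qquad
K'_{jn}=K_{jn}-\frac{\sqrt{\xi_j}\sqrt{\xi_n}}{k+\lambda_n}=\frac{k-\lambda_j}{k+\lambda_n}\,K_{jn}.
\]
The expansion in principal minors, which are Cauchy determinants, is \eqref{F}. By Hadamard's inequality the terms with $|I|=j$ have total modulus at most $C^jj^{j/2}/j!$. The convergence is thus absolute and locally uniform, also for complex $x$ and for $k$ near infinity.

Finally \eqref{F} gives $k(p_\pm-1)\to i\partial_x\log{\cal F}_\pm(x)$ as $k\to\infty$, while $k(p_+-p_-)=2ikh\to q$. This proves \eqref{sol1}.

The field $q$ thus has the form of a pure multi-soliton solution with infinitely many pairs $(\lambda_n,-\bar\lambda_n)$, seen only for $x\ge0$. These auxiliary eigenvalues differ from the Raman solitons, which are the poles of $\rho$.

\section{Medium}

\subsection{Decay rate}

We return to arbitrary profiles $A_0$ and $B_0$, and define
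\begin{equation}
\alpha(t)=\min\{\kappa,\ \inf_n\im\lambda_n\}>0.
\end{equation}

\begin{result}\label{r2}
Let $0<\beta<\alpha$. Then $|q|\le Ce^{-2\beta x}$ and $\|W-1\|\le Ce^{-2\beta x}$, uniformly for real $k$ and on compact time intervals where $\alpha>\beta$. The rate is exact. Unless $q(\cdot,t)\equiv0$, for every real $k$ with $(A,B)\ne0$,
\begin{equation}\label{rate}
\limsup_{x\to\infty}\frac{\log|q(x,t)|}x=
\limsup_{\ell\to\infty}\frac{\log|(a,b)_{x=\ell}-(a_\infty,b_\infty)|}\ell=-2\alpha(t).
\end{equation}
\end{result}

The upper bounds follow at once from \eqref{apriori}, \eqref{loop} and \eqref{qloop}, by taking for $\Gamma$ a large rectangle with lower side on $\im\lambda=\beta$. The same rectangle serves on a whole compact time interval.

Suppose now that $q=O(e^{-2\beta x})$ for some $\beta>\alpha$. The matrix $e^{ikx\sigma_3}\Phi$ solves a linear equation whose coefficients $qe^{2ikx}$ and $\bar qe^{-2ikx}$ are integrable for $|\im k|<\beta$. Its limit $S$ is therefore analytic in this strip. There are two cases.

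If $\alpha<\kappa$, the strip contains a zero $\bar\lambda_n$ of $E$. At this point $Y_{12}$ and $Y_{22}$ do not both vanish, as $\det Y=1$. So $S$ has a pole there, a contradiction.

If $\alpha=\kappa$, then $\rho=-S_{12}/S_{11}$ is meromorphic at $k=-i\kappa$, and hence is a rational function of $z=1/(k+i\kappa)$. Write $(Y_{12},Y_{22})=e(z)(P_1,P_2)$, with $P_1,P_2$ coprime polynomials and $e$ entire. Unitarity gives $ee^*(P_1P_1^*+P_2P_2^*)=1$, the star now referring to $z$. The polynomial in parentheses has no zero, so $P_1$ and $P_2$ are constant. Since $\rho=0$ at $z=0$, we get $\rho\equiv0$. Then $Y$ is diagonal, $r\equiv0$ and $q\equiv0$. This proves the first limit in \eqref{rate}.

For the second limit, $W\in SU(2)$ implies $|(W-1)y|=\|W-1\|\,|y|$ for every vector $y$. It is thus enough to exclude $W_{12}=O(e^{-2\beta'x})$ with $\beta'>\alpha$. We have
\[
\partial_xW_{12}=qe^{2ikx}f,\quad \partial_xf=-\bar qh,\quad f\to1.
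\]
Differentiating \eqref{qloop} shows that $q_x$, and hence $\partial_x^2W_{12}$, is $O(e^{-2\beta x})$ for every $\beta<\alpha$. Taylor's formula with step $e^{-(\beta'-\beta)x}$ would then give $q=O(e^{-(\beta+\beta')x})$. For $\beta$ close to $\alpha$ this contradicts the first limit.

\subsection{Asymptotic behavior}

For proportional inputs, \eqref{apriori} and \eqref{res} give bounds with no unknown constant, valid at all lengths:
\begin{equation}\label{explicit}
|q|\le2\sum_n|c_n|e^{-2x\im\lambda_n},\quad
\|W(k,\ell)-1\|\le\int_\ell^\infty|q|\le{\cal E}(\ell):=\sum_n\frac{|c_n|e^{-2\ell\im\lambda_n}}{\im\lambda_n}.
\end{equation}
The form of the tail depends on the position of $T$ relative to
\begin{equation}
T_c=2\kappa\gamma\Big(1+\frac{4\gamma^2}{\pi^2}\Big).
\end{equation}

\begin{result}\label{r3}
For proportional inputs, $\alpha\ge\kappa\pi/\sqrt{\pi^2+4\gamma^2}$ at all times, with equality at $T=\kappa\gamma$. If $0<T\le T_c$, then $\alpha=\im\lambda_0$ and, as $x\to\infty$,
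\begin{equation}\label{tail1}
q=4\im\big(c_0e^{2i\lambda_0x}\big)+o(e^{-2\alpha x}).
\end{equation}
If $T>T_c$, then $\alpha=\kappa$ and, with $J_1$ the Bessel function,
\begin{equation}\label{tail2}
q=4\cosh\gamma\,E(i\kappa)^2e^{-2\kappa x}\Big[\sum_{j\ge1}\big(-e^{2\gamma-T/\kappa}\big)^j
\sqrt{\tfrac{jT}x}\,J_1\big(4\sqrt{jTx}\big)+O(x^{-5/4})\Big].
\end{equation}
\end{result}

We first locate the $\lambda_n$. Let $\phi_n=\arg(\gamma+i\theta_n)$ and $y=2\kappa T/\gamma$, so that $\lambda_n^2=-\kappa^2+y\cos\phi_n\,e^{-i\phi_n}$. Then
\[
2(\im\lambda_n)^2=|\lambda_n^2|-\re\lambda_n^2\ \ge\ \re(\lambda_n^2e^{2i\phi_n})-\re\lambda_n^2=2\kappa^2\sin^2\phi_n,
\]
with equality for $y=2\kappa^2$. This is the first statement. With $\sigma=\cos^2\phi_n$ we also have
\[
2(\im\lambda_n)^2=\sqrt{\kappa^4+y(y-2\kappa^2)\sigma}+\kappa^2-y\sigma .
\]
It follows that $\im\lambda_n-\kappa$ has the sign of $T-2\kappa\gamma(1+\gamma^2/\theta_n^2)$. The right-hand side above is concave in $\sigma$ and equals $2\kappa^2$ at $\sigma=0$, so it decreases strictly wherever it is below $2\kappa^2$. Therefore $\im\lambda_n>\im\lambda_0$ for all $n\ge1$ when $T\le T_c$, while all $\im\lambda_n>\kappa$ when $T>T_c$.

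Next, \eqref{res} gives $h=O(e^{-2\alpha x})$ and $f=1+O(e^{-4\alpha x})$ in the upper half-plane. Hence
\begin{equation}\label{lin}
q+O(e^{-6\alpha x})=-2i\sum_n\xi_n=-\frac1\pi\int_{\mathbb R}dk\ r(k)e^{2ikx},
\end{equation}
and \eqref{tail1} follows by dominated convergence.

For $T>T_c$, put $k=i\kappa+\epsilon$. Then
\[
e^{2(\gamma-\Delta)}=e^{2iT/\epsilon}\,\Xi(\epsilon),\quad
\Xi(\epsilon)=e^{2\gamma-2iT/(\epsilon+2i\kappa)},\quad\Xi(0)=e^{2\gamma-T/\kappa}<1.
\]
For small $\epsilon$ with $\im\epsilon\le0$ we have $|e^{2iT/\epsilon}|\le1$, and so
\[
r=E^2\Big[e^\gamma+2\cosh\gamma\sum_{j\ge1}(-\Xi)^je^{2ijT/\epsilon}\Big]
\]
is bounded there. We may thus move the integral in \eqref{lin} to real $\epsilon$, which produces the factor $e^{-2\kappa x}$. Take a smooth cutoff $\chi$, equal to $1$ near $\epsilon=0$ and supported where $|\Xi|\le\Xi_0<1$. The terms $(1-\chi)r$ and $\chi E^2e^\gamma$ are smooth and contribute $O(x^{-2})$.

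For the other terms we use the Laplace transform
\[
e^{2i\mu/\epsilon}=1-2\int_0^\infty dx'\ {\cal K}_\mu(x')e^{-2i\epsilon x'},\quad
{\cal K}_\mu(x)=\sqrt{\mu/x}\,J_1(4\sqrt{\mu x}),\quad\im\epsilon<0,
\]
with $\mu=jT$. Let $\chi_j=\chi E^2(-\Xi)^j$ and $\hat\chi_j(x)=\int d\epsilon\,\chi_je^{2i\epsilon x}$, so that $\int\hat\chi_j=\pi\chi_j(0)$. Using $|{\cal K}_\mu|\le2\mu$ and $|{\cal K}_\mu'|\le C\mu^{3/4}x^{-5/4}$, and splitting the next integral at $|x'-x|=x/2$, we get
\begin{align*}
\int d\epsilon\ \chi_je^{2i(\epsilon x+\mu/\epsilon)}&=\hat\chi_j(x)-2\int_0^\infty dx'\ {\cal K}_\mu(x')\hat\chi_j(x-x')\\
&=-2\pi\chi_j(0){\cal K}_\mu(x)+O\big(j\,\|\chi_j\|_{C^4}\,x^{-5/4}\big).
\end{align*}
Since $\|\chi_j\|_{C^4}\le Cj^4\Xi_0^j$, the errors can be summed over $j$. This proves \eqref{tail2}.

The exponent is therefore not $\kappa$ in general. It varies with time, and equals $2\kappa$ above $T_c$. For the parameters of \cite{bclp}, namely $\kappa=0.2$, $\gamma=5$ and $T\approx2.35$ at the center of the pulse, formula \eqref{lambda} gives $2\alpha\approx0.146$.

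\section{Raman solitons}

The inputs are proportional in this section. The inverse of the transmission coefficient of a medium of length $\ell$ is the entire function
\begin{equation}
\varphi(k)=e^{ik\ell}\Phi_{11}(k,\ell)=M^+_{11}Y_{22}-M^+_{12}Y_{21}e^{2ik\ell},
\end{equation}
which tends to $1$ at infinity in the upper half-plane. The Raman solitons of this medium are the zeros of $\varphi$ with $\im k>0$. We call $N(\ell,T)$ their number, counted with multiplicity.

On the semi-line the solitons are those poles \cite{lm}
\begin{equation}\label{kn}
k_n=-i\kappa+\frac T{\theta_n-i\gamma}
\end{equation}
of $\rho$ that lie in the upper half-plane. This happens for $T>T_n=\kappa(\gamma^2+\theta_n^2)/\gamma$.

\subsection{Long media}

\begin{result}\label{r4}
Let $\kappa>0$ and let $T>0$ differ from all the $T_n$. Then $N(\ell,T)$ equals the number of $n\in{\mathbb Z}$ with $T_n<T$ as soon as
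\begin{equation}
{\cal E}(\ell)<\min_{k\in{\mathbb R}}\,(1+|\rho|^2)^{-1/2}.
\end{equation}
\end{result}

Indeed $\varphi=(WS)_{11}$, so \eqref{explicit} gives $|\varphi-S_{11}|\le{\cal E}(\ell)$ on the real axis, where $|S_{11}|=(1+|\rho|^2)^{-1/2}$. The function $S_{11}=Y_{22}/E$ tends to $1$ at infinity, and its zeros in the upper half-plane are the $k_n$ lying there. Rouch\'e's theorem concludes. By the maximum principle the same bound on $\varphi-S_{11}$ holds for $\im k>0$, so the eigenvalues converge to the $k_n$ with an error $O(e^{-2\alpha\ell})$.

\subsection{Large energies and zero GVD}\label{sub:weyl}

For $\kappa=0$ all the points \eqref{kn} lie in the upper half-plane as soon as $T>0$, and the semi-line gives no count. The finite medium does.

\begin{result}\label{r5}
Fix $\ell>0$, $\gamma>0$ and $\kappa\ge0$, with $\gamma/\kappa=\infty$ if $\kappa=0$. As $T\to\infty$,
\begin{equation}\label{weyl}
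N(\ell,T)=\frac2\pi\sqrt{T\min(\ell,\gamma/\kappa)}+O(T^{3/8}).
\end{equation}
\end{result}

The proof occupies the rest of this section. It uses section 2 and \eqref{H0}, both valid for $\kappa=0$. By the scaling $(\ell,\kappa,T)\to(1,\kappa\ell,T\ell)$ we may take $x=\ell=1$. We put $\Lambda=\sqrt T$, assumed large, and constants no longer depend on it.

Let $c=(1+e^{-2\gamma})^{-1/2}$ and $s=e^{-\gamma}c$. The rotation $R=\left(\begin{smallmatrix}c&-s\\s&c\end{smallmatrix}\right)$ satisfies $H_0=R\sigma_3R^{-1}$. With $X=\Phi R$ we define
\[
P=e^{-ik}X_{11},\quad Z=e^{ik}X_{12},\quad u=e^{-\delta}M^+_{12},\quad v=e^{-\delta^*}M^-_{11},
\]
as well as $\Theta=\delta+ik$ and $\nu=s^2+c^2e^{-2\Delta}$, where $\Delta=\delta+\delta^*$. From \eqref{M},
\begin{equation}\label{col}
e^{-\delta}M_2^+=e^{-ik}\big(sX_1+ce^{-2\delta}X_2\big),\quad v=ce^{-2\Theta^*}P-sZ.
\end{equation}
This gives the three identities
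\begin{equation}\label{ids}
u=sP+ce^{-2\Theta}Z,\quad su=\nu P-ce^{-2\Theta}v,\quad\varphi=ce^{2ik}P-sZ.
\end{equation}

The vector in \eqref{col} is analytic and bounded for $\im k>0$. For $\kappa=0$ this includes the vicinity of $k=0$, since $|e^{-2\delta}|\le1$. Its squared norm on the real axis is $\nu\le1$, so its norm is at most $1$ in the upper half-plane. The same bound holds for $e^{ik}X_2$, and the determinant of these two vectors has modulus $s$. With the symmetry between $M^+$ and $M^-$, we obtain
\begin{equation}\label{bounds}
|u|,|Z|\le1\ \text{ and }\ |Z|+|u|\ge s\quad(\im k\ge0),\qquad |v|,|P|\le1\quad(\im k\le0).
\end{equation}

\subsection{Estimate of the Jost solutions}\label{sub:est}

Let $\cal T$ be the closed triangle with vertices $\pm\Lambda$ and $i\Lambda\tan(\pi/6)$, and let $d(k)=\min|k\mp\Lambda|$. We show that, for $\im k\ge0$,
\begin{equation}\label{key}
|P|\le\frac{C\Lambda^{1/2}}{d(k)}\ \text{ in }{\cal T},\qquad
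|u|\le\frac{C\Lambda^{1/2}}{d(k)}\ \text{ outside }{\cal T}.
\end{equation}

Let the contour $\Sigma$, oriented from left to right, consist of two segments and two rays. The segments join $\pm\Lambda$ to $i\Lambda\tan\vartheta$, where $\vartheta$ is $\pi/5$ or $\pi/8$. The rays leave $\pm\Lambda$ outwards, at a small angle $\psi$ below the real axis.

In the two sectors between the rays and the real axis, $\zeta=k/\Lambda$ obeys $|\zeta|\ge1$ and $\Delta=2\kappa/(\zeta^2+\kappa^2/\Lambda^2)$. We fix $\psi$ so small that $\re\Delta\ge0$ and $|\im\Delta|\le\pi/4$ there. Then $s^2\le|\nu|\le1$ in these sectors. Define
\[
\omega(k)=\exp\Big[\frac1{2i\pi}\int_{|\lambda|>\Lambda}d\lambda\ \Big(\frac1{\lambda-k}-\frac1\lambda\Big)\log\frac{s^2}{\nu(\lambda)}\Big].
\]
Its boundary values on $|k|>\Lambda$ obey $\omega_+=\omega_-s^2/\nu$. Since $\log|\omega|$ is half a Poisson integral, $s\le|\omega|\le1/s$. Now set
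\[
F=\begin{cases}
\omega u&\text{above $\Sigma$ in the upper half-plane},\\
\omega s^2u/\nu&\text{in the two sectors},\\
\omega sP&\text{below }\Sigma.
\end{cases}
\]
This function is analytic off $\Sigma$. By \eqref{ids} its jump is $c\,\omega e^{-2\Theta}Z$ on the segments and $-sc\,\omega e^{-2\Theta}v/\nu$ on the rays. By \eqref{bounds} the jump is at most $C|e^{-2\Theta}|$.

For fixed $\Lambda$, the function $F$ is bounded and tends to zero in every non-real direction. In the upper half-plane this is \eqref{Minf}. Below $\Sigma$ it follows from $e^{-ik}\Phi=M^-{\rm diag}(e^{-2ik},1)(Y^-)^{-1}$, and in the sectors from the second identity in \eqref{ids}. Hence $F$ is the Cauchy integral of its jump.

On $\Sigma$, $|\zeta|$ is bounded below. Writing $y=d(k)/\Lambda$, we have there
\[
\re\Theta=\Lambda\im\zeta\,\big(|\zeta|^{-2}-1\big)+O(1)\ \ge\ C^{-1}\Lambda\min(y,y^2)-C.
\]
Here we used that the segments lie inside the unit circle of the $\zeta$-plane and the rays outside, all transversally to it. So $\int_\Sigma|e^{-2\Theta}||dk|\le C\Lambda^{1/2}$, and
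\[
|F(k)|\le C\Lambda^{1/2}/{\rm dist}(k,\Sigma).
\]
We take $\vartheta=\pi/5$ for $k$ in $\cal T$ and $\vartheta=\pi/8$ for $k$ outside. In both cases ${\rm dist}(k,\Sigma)\ge d(k)/C$, and \eqref{key} follows.

\subsection{Counting the zeros}

Let $\Lambda_*=\Lambda\max(1,\sqrt{\kappa/\gamma})$ and $\varepsilon=C_0\Lambda^{-1/4}$, with $C_0$ a large constant. We remove the discs of radius $\varepsilon\Lambda$ centered at $\pm\Lambda$ and $\pm\Lambda_*$. Outside these discs the right-hand sides of \eqref{key} are at most $\eta=C\varepsilon/C_0^2$. We treat in turn the triangle, its exterior and the discs.

{\em The triangle.} There $|k+i\kappa|\le\Lambda+\kappa$, which gives $\re\Theta\ge-2\kappa$. Hence $|u|\le\eta+C|Z|$ outside the discs, and \eqref{bounds} gives $|Z|\ge1/C$. So $\varphi=ce^{2ik}P-sZ$ has no zero in this region.

{\em The exterior.} Let $\Omega$ be the closed upper half-plane without $\cal T$ and the discs. There $|Z|\ge s/2$ by \eqref{bounds}, and \eqref{ids} gives
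\begin{equation}\label{rouche}
-\frac{s\varphi}Z=\Psi-\frac{ce^{2ik}u}Z,\qquad\Psi=s^2\big(1+e^{2(\gamma-\delta)}\big).
\end{equation}
The last term of the first equation is at most $2\eta/s$, and the zeros of $\Psi$ are the points $k_n$. The set $|\Psi|\le3\eta/s$ consists of disjoint neighborhoods of the $k_n$, of size $O(\eta)$ in the variable $\delta$.

These neighborhoods can meet the boundary of $\Omega$ only on the discs. Indeed, on the sides of $\cal T$ outside the discs, $\re\delta\ge\varepsilon\Lambda/C$ and so $|\Psi|\ge s^2/2$. On the real part of the boundary, $\re\delta=\kappa/\zeta^2+O(\Lambda^{-2})$ differs from $\gamma$ by at least $\varepsilon/C$. So $|\Psi|\ge\varepsilon/C$ there, which exceeds $3\eta/s$ when $C_0$ is large.

A neighborhood that meets a disc has diameter $O(\eta)$ in $k$, since $|dk/d\delta|=|k+i\kappa|^2/T$ is bounded there. It therefore lies in the concentric disc of double radius. Every other neighborhood that meets $\Omega$ lies inside it, and by Rouch\'e's theorem contains exactly one zero of $\varphi$. There are no further zeros in $\Omega$.

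{\em The discs.} The point at height $2\varepsilon\Lambda$ above the center of a disc is in $\Omega$. There $\re\delta\ge\varepsilon\Lambda/C$, so $|\varphi|\ge1/C$ by \eqref{rouche}. Within distance $10\varepsilon\Lambda$ of this point, $|\varphi|\le\max(1,e^{-2\im k})\le e^{C\varepsilon\Lambda}$. By Jensen's formula each doubled disc contains $O(\varepsilon\Lambda)$ zeros of $\varphi$.

It remains to count the $k_n$ in $\Omega$, using
\[
\re k_n=\frac{T\theta_n}{\gamma^2+\theta_n^2},\quad\im k_n=\frac{T\gamma}{\gamma^2+\theta_n^2}-\kappa.
\]
Let $\theta_*=T/\Lambda_*=\Lambda\min(1,\sqrt{\gamma/\kappa})$. If $|\theta_n|\le\theta_*-C\varepsilon\Lambda$, then $\im k_n>0$ and $|\re k_n|>\Lambda_*+2\varepsilon\Lambda$. So $k_n$ is in $\Omega$ and outside the doubled discs.

Suppose instead that $|\theta_n|\ge\theta_*+C\varepsilon\Lambda$. For $\kappa\ge\gamma$ we have $\im k_n<0$. For $\kappa<\gamma$ we have $|\re k_n|\le\Lambda(1-\varepsilon)$ and $\im k_n\le\gamma$, so $k_n$ lies in $\cal T$ or below the real axis. In neither case is it in $\Omega$. Altogether
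\[
N=\frac2\pi\theta_*+O(\varepsilon\Lambda)=\frac2\pi\sqrt{T\min(1,\gamma/\kappa)}+O(T^{3/8}),
\]
which is \eqref{weyl} once the scaling is undone.

\section{Conclusion}

The agreement observed in \cite{bclp} between finite and semi-infinite media is now proved, with its exact rate. That rate is governed by the linewidth and the zeros of $1+\rho\rho^*$, and nothing singular happens to it when a soliton is born. For proportional inputs the same zeros give the whole finite length solution in closed form.

The law \eqref{weyl} also shows where the semi-infinite description stops. At large energy it gives the right number of solitons, to leading order, exactly when $\ell\ge\gamma/\kappa$. In a shorter medium this number does not depend on the dispersion to leading order. In particular, at zero GVD it reaches a large value $N$ at an energy $T\sim\pi^2N^2/(4\ell)$.

Our proofs assume a Lorentzian lineshape and a medium initially at rest, and only Result \ref{r2} covers non-proportional inputs. We do not claim that the error term in \eqref{weyl} is optimal.

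\end{document}
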